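\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist[enumerate]{label=\rm(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\Z}{\mathbb{Z}}
\title{Sharp thresholds for signed graphs with fixed smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that there is an absolute constant $c$ such that a signed graph with minimum valency $\delta$ is $1$-integrable if its smallest eigenvalue exceeds $-\frac{3+\sqrt5}{2}+\frac c\delta$. If its smallest eigenvalue exceeds $-1-\rho+\frac c\delta$, where $\rho=2.00659\ldots$ is the spectral radius of the tree $E_{10}$, then this eigenvalue is at least $-3$ and the signed graph is $2$-integrable. Both thresholds and the order of the error term are best possible. Integrability at a bounded scale persists for every eigenvalue bound above $-3.0198\ldots$, and fails for every bound below $-1-2\sqrt2$. The proofs rest on a structure theorem with polynomial bounds. We also disprove the conjecture of Koolen and Yang that, for some $s$, all graphs with smallest eigenvalue at least $-3$ are $s$-integrable.
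\end{abstract}
\noindent\textbf{MSC2020}: 05C50, 05C22, 05C62, 11H06

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{signed graph} $(G,\sigma)$ consists of a graph $G$ and a map $\sigma:E(G)\to\{+,-\}$. Its \emph{adjacency matrix} $A$ arises from that of $G$ by giving each edge its sign, and $\lm(G,\sigma)$ denotes the smallest eigenvalue of $A$. Valencies are taken in $G$, and an unsigned graph is a signed graph with only positive edges. The positive edges form the \emph{positive graph} of $(G,\sigma)$. \emph{Switching} conjugates $A$ by a diagonal $\pm1$-matrix.

An integer matrix $M$ is \emph{$s$-integrable} if $sM=N^TN$ for some integer matrix $N$. We call $(G,\sigma)$ \emph{$s$-integrable} if $A+\lceil-\lm(G,\sigma)\rceil I$ is. Vectors with this Gram matrix generate a lattice, denoted by $\Lambda(G,\sigma)$.

Extending results of Hoffman \cite{H77} and of Gavrilyuk et al.\ \cite{GMST}, Cao, Koolen, Liu and Yang proved the following.

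\begin{theorem}[{\cite[Theorem 1.6]{CKLY}}]\label{old1}
Let $-1-\sqrt2<\lambda\le-1$. Every connected signed graph with smallest eigenvalue at least $\lambda$ and sufficiently large minimum valency has smallest eigenvalue at least $-2$ and is $1$-integrable.
\end{theorem}

They later reached $-3$, as Koolen, Yang and Yang \cite{KYY} had done for unsigned graphs.

\begin{theorem}[{\cite[Theorem 1.3]{CKLY2}}]\label{old2}
There is an $\varepsilon>0$ such that every connected signed graph $(G,\sigma)$ with $\lm(G,\sigma)>-3-\varepsilon$ and sufficiently large minimum valency has $\lm(G,\sigma)\ge-3$, and $\Lambda(G,\sigma)$ embeds in $\Z^a\oplus E_8^b$ for some $a,b$.
\end{theorem}

We determine the exact range of both theorems. Three constants are needed. Let $\tau=\frac{1+\sqrt5}2$. Let $\rho=2.00659\ldots$ be the spectral radius of $E_{10}$, the tree formed by three paths of lengths $1,2,6$ with a common end. Let $\lambda^*=\xi^{1/2}+\xi^{-1/2}=2.01980\ldots$, where $\xi$ is the real root of $x^3=x+1$. Our first main result is the following.

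\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following hold for every signed graph $(G,\sigma)$ with minimum valency $\delta\ge1$.
\begin{enumerate}
\item If $\lm(G,\sigma)>-1-\sqrt2+c/\delta$, then $\lm(G,\sigma)\ge-2$.
\item If $\lm(G,\sigma)>-1-\tau+c/\delta$, then $(G,\sigma)$ is $1$-integrable.
\item If $\lm(G,\sigma)>-1-\rho+c/\delta$, then $\lm(G,\sigma)\ge-3$ and $\Lambda(G,\sigma)$ embeds in $\Z^a\oplus E_8^b$ for some $a,b$. In particular, $(G,\sigma)$ is $2$-integrable.
\end{enumerate}
If $c$ is replaced by $1$, then each statement has a connected unsigned counterexample for every sufficiently large $\delta$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Thus the $1$-integrability in Theorem \ref{old1} holds exactly for $\lambda>-1-\tau=-2.618\ldots$, and Theorem \ref{old2} holds exactly for $\varepsilon<\rho-2$. In each of the three statements, the valency required near the threshold is of the order of the reciprocal of the distance to it.
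\item In \cite{CKLY2}, $\varepsilon$ comes from a minimum over a finite but unlisted family of Hoffman signed graphs. Proposition \ref{gap} and the tree $E_{10}$ show that this minimum is $\rho-2$. The value $\varepsilon=\rho-2$ itself has to be excluded.
\item Unsigned fat Hoffman graphs with smallest eigenvalue at least $-1-\tau$ were studied by Munemasa, Sano and Taniguchi \cite{MST}.
\end{enumerate}
\end{remark}

Our method also sharpens the structure theorem of \cite{CKLY}. A graph is an \emph{$m$-plex} if every vertex is non-adjacent to fewer than $m$ other vertices.

\begin{theorem}\label{structure}
There is an absolute constant $c'$ with the following property. For $\lambda\le-1$, put $m=\lfloor\lambda^2+2\lambda+2\rfloor$, $\eta=\lambda+1+\sqrt m\in(0,1]$ and $d_\lambda=\lceil(2|\lambda|)^{c'}/\eta\rceil$. Every signed graph with smallest eigenvalue at least $\lambda$ and minimum valency at least $d_\lambda$ has induced subgraphs $N_1,\dots,N_r$ such that
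\begin{enumerate}
\item the number of $N_i$ containing a given vertex is between $1$ and $\lfloor-\lambda\rfloor$;
\item each $N_i$ can be switched so that its positive graph is an $m$-plex;
\item $|V(N_i)\cap V(N_j)|\le2\lfloor-\lambda\rfloor-2$ for $i\ne j$;
\item each vertex is on fewer than $d_\lambda$ edges that belong to no $N_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{CKLY}, which extends Kim et al.\ \cite{KKY}, the bound in (iii) is $4\lfloor-\lambda\rfloor-4$ and $d_\lambda$ is a Ramsey number. For integral $\lambda$ we have $\eta\ge1/(2|\lambda|)$, so our $d_\lambda$ is polynomial in $|\lambda|$. The polynomial bound relies on a theorem of Jin et al.\ \cite{JMTZ}.
\end{remark}

\subsection{Integrability at a bounded scale}

Below $-1-\rho$, large minimum valency no longer forces the smallest eigenvalue up to $-3$. Integrability still holds on a larger interval.

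\begin{theorem}\label{beyond}
For every $\lambda>-1-\lambda^*$ there are positive integers $s$ and $d$ such that every signed graph with smallest eigenvalue at least $\lambda$ and minimum valency at least $d$ is $s$-integrable.
\end{theorem}

Koolen and Yang conjectured that there is an $s$ for which all graphs with smallest eigenvalue at least $-3$ are $s$-integrable, whatever their valencies; see \cite[Conjecture 3.15]{BCKW}. Since $-3<-2\sqrt2$, the next result disproves this.

\begin{theorem}\label{negative}
Let $s$ be a positive integer.
\begin{enumerate}
\item For every $\lambda<-2\sqrt2$, some connected graph with smallest eigenvalue at least $\lambda$ is not $s$-integrable.
\item For every $\lambda<-1-2\sqrt2$, there are connected graphs with smallest eigenvalue at least $\lambda$ and arbitrarily large minimum valency that are not $s$-integrable.
\end{enumerate}
\end{theorem}

We have not closed the gap between the last two theorems.

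\begin{problem}
Does Theorem \ref{beyond} hold for all $\lambda>-1-2\sqrt2$?
\end{problem}

In Section \ref{s2} we study balanced cliques, and in Section \ref{s3} we use them to build Hoffman signed graphs. Theorem \ref{structure} is proved in Section \ref{s4}. Section \ref{s5} treats the matrices that arise from these Hoffman signed graphs. In Section \ref{s6} we prove Theorem \ref{main} (i)--(iii) and Theorem \ref{beyond}. Section \ref{s7} contains the examples for Theorem \ref{main} and the proof of Theorem \ref{negative}.

\section{Signed graphs and balanced cliques}\label{s2}

In this section, $\ell\ge1$ is real and $\lm(G,\sigma)\ge-\ell$. We fix vectors $x_v$, $v\in V(G)$, with Gram matrix $A+\ell I$.

\subsection{Centres of balanced cliques}

A \emph{balanced clique} is a vertex set $K$ with signs $\kappa_v=\pm1$ such that $A_{uv}=\kappa_u\kappa_v$ for distinct $u,v\in K$. It is \emph{positive} if all $\kappa_v=1$. Its \emph{centre} is $f_K=\frac1{|K|}\sum_{v\in K}\kappa_vx_v$. Averaging over a large clique is a familiar device for equiangular lines \cite{BDKS}. Here it gives a quantitative form of the quasi-cliques of \cite{KKY,CKLY}.

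\begin{lemma}\label{centres}
Let $n\ge32\ell^3$ be an integer and $\epsilon=2\ell^2/n$. The following hold for balanced cliques of order $n$.
\begin{enumerate}
\item For each $K$ there is a unique $c_K\in\{0,\pm1\}^{V(G)}$ with $|(x_u,f_K)-c_K(u)|\le\epsilon$ for all $u$. Moreover, $c_K(u)=\kappa_u$ for $u\in K$.
\item If $c_K\ne\pm c_{K'}$, then $|(f_K,f_{K'})|\le3\epsilon$.
\item If $c_{K_1},\dots,c_{K_p}$ are distinct up to sign, then $\sum_i(y,f_{K_i})^2\le(1+3p\epsilon)\|y\|^2$ for all $y$.
\item Up to sign, at most $2\ell$ of the vectors $c_K$ are non-zero at a given vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\epsilon\le1/(16\ell)$, that $(\ell-1)/n\le\epsilon/8$, and that $\|f_K\|^2=1+(\ell-1)/n$. The vectors $\kappa_vx_v-f_K$ have Gram matrix $(\ell-1)(I-J/n)$, where $J$ is the all-ones matrix. So for every $y$, the $n$ numbers $(y,\kappa_vx_v)$ have mean $(y,f_K)$ and variance at most $(\ell-1)\|y\|^2/n$. Also, if a list of integers has its mean at distance $t$ from $\Z$, then its variance is at least $t(1-t)\ge t/2$.

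(i) If $u\in K$, then $(x_u,f_K)=\kappa_u\|f_K\|^2$. Otherwise the numbers $(x_u,\kappa_vx_v)$ lie in $\{0,\pm1\}$ and have variance at most $\epsilon/2$.

(ii) The numbers $(f_{K'},\kappa_vx_v)$, $v\in K$, have variance at most $\epsilon/4$, and they are within $\epsilon$ of the integers $\kappa_vc_{K'}(v)$. These integers therefore have standard deviation at most $\sqrt\epsilon/2+\epsilon\le\sqrt\epsilon$, and their mean is within $2\epsilon$ of some $b\in\{0,\pm1\}$. Hence $|(f_K,f_{K'})-b|\le3\epsilon$. If $b\neq0$, then $\|f_K-bf_{K'}\|^2\le7\epsilon$, and for every $u$
\[
|c_K(u)-bc_{K'}(u)|\le2\epsilon+\sqrt{7\epsilon\ell}\le\tfrac18+\tfrac{\sqrt7}4<1 .
\]
This gives $c_K=bc_{K'}$. So $b=0$.

(iii) By (ii), the Gram matrix of the $f_{K_i}$ has absolute row sums at most $1+3p\epsilon$.

(iv) If $p$ such vectors are non-zero at $u$, then (iii) with $y=x_u$ gives $p(1-\epsilon)^2\le(1+3p\epsilon)\ell$. Thus $p(1-5\epsilon\ell)\le\ell$, and $p\le16\ell/11$.
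\end{proof}

\subsection{Large balanced cliques}

\begin{theorem}[{\cite[Theorem 1.2]{JMTZ}}]\label{jmtz}
Let $0<\gamma<1/10$ and let $d$ be sufficiently large. Every graph with average valency $d$ and smallest eigenvalue at least $-d^\gamma$ has a clique of order at least $d^{1-4\gamma}$.
\end{theorem}

Taking $\gamma=1/12$, we obtain an absolute constant $a\ge12$ such that, for all $t\ge2$, a graph with smallest eigenvalue at least $-t$ and average valency at least $t^a$ has a clique of order at least $t$. Put
\[
n_0=\lceil32\ell^3\rceil,\qquad n_1=2n_0^a+\ell+1,\qquad R=R(\ell)=\lceil\ell(n_1^a+\ell)\rceil .
\]

\begin{lemma}\label{cliques}
Let $n$ be a positive integer. Every set $W$ of at least $3\ell Rn$ neighbours of a vertex $u$ contains $n$ vertices that form a balanced clique together with $u$.
\end{lemma}

\begin{proof}
Switch so that $A_{uw}=1$ for all $w\in W$. We first show that every $R$-subset $Y$ of $W$ contains a positive clique of order $n_0$. The Cauchy--Schwarz inequality with $x_u$ gives $\|\sum_{w\in Y}x_w\|^2\ge R^2/\ell$. So $G[Y]$ has average valency at least $R/\ell-\ell\ge n_1^a$. The entrywise square of $A+\ell I$ is positive semidefinite, so $G[Y]$ has smallest eigenvalue at least $-\ell^2\ge-n_1$. Hence $G[Y]$ has a clique of order at least $n_1$. On this clique the positive graph has adjacency matrix $(A+J-I)/2$. Its smallest eigenvalue is at least $-(\ell+1)/2\ge-n_0$, and its average valency is at least $(n_1-1-\ell)/2=n_0^a$. So it has a clique of order $n_0$.

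Consequently, at least $2\ell Rn$ vertices of $W$ are covered by positive cliques $K\subseteq W$ of order $n_0$. We apply Lemma \ref{centres} to cliques of this order. Each such $K$ has $c_K(u)=1$, so $c_K$ takes at most $2\ell$ values. Therefore, for one of these $K$, the set $W'=\{w\in W\mid c_K(w)=1\}$ has at least $Rn$ vertices.

Every positive clique $K'\subseteq W'$ of order $n_0$ satisfies $(f_K,f_{K'})\ge1-\epsilon>3\epsilon$ and $c_{K'}(u)=1$, so $c_{K'}=c_K$. Suppose that $w\in W'$ is not positively adjacent to $R$ other vertices of $W'$. These contain such a clique $K'$, and $(x_w,f_{K'})\le0$ contradicts $c_{K'}(w)=1$. So the positive graph on $W'$ is an $R$-plex, and a greedy choice gives a positive clique of order $n$.
\end{proof}

\begin{remark}
By interlacing, $W$ contains no large independent set and no large clique with all edges negative. So the first step also holds with a Ramsey number as $R$. Theorem \ref{jmtz} is needed only for the size of $d_\lambda$ in Theorem \ref{structure}.
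\end{remark}

\section{Hoffman signed graphs}\label{s3}

We use the Hoffman signed graphs of \cite{GMST,CKLY} in matrix form. A \emph{Hoffman signed graph} with slim graph $(G,\sigma)$ is given by a $\{0,\pm1\}$-matrix $C$ with rows indexed by $V(G)$. Its columns, which are non-zero, are the \emph{fat vertices}, and $A-CC^T$ is the \emph{special matrix}.

\begin{proposition}\label{hoffman}
Let $\ell\ge1$, let $\lm(G,\sigma)\ge-\ell$ and let $n\ge32\ell^3$ be an integer. There is a Hoffman signed graph $C$ with slim graph $(G,\sigma)$ such that the following hold.
\begin{enumerate}
\item Each vertex $u$ has fewer than $3\ell Rn$ neighbours $v$ for which no column of $C$ is non-zero at both $u$ and $v$.
\item For all $k$, each principal submatrix of $A-CC^T$ of order at most $k$ has smallest eigenvalue at least $-\ell-20\ell^4k^2/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
As columns of $C$, take one vector from each pair $\pm c_K$, where $K$ runs over the balanced cliques of order $n$. If (i) fails at $u$, then by Lemma \ref{cliques} the neighbours in question contain such a $K$ with $c_K$ non-zero on all of $K\cup\{u\}$. This is a contradiction.

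For (ii), let $z$ be a unit vector supported on at most $k$ vertices, and put $y=\sum_uz_ux_u$. Then $\sum_u|z_u|\le\sqrt k$ and $\|y\|^2=z^TAz+\ell\le\ell k$. Let $c_{K_1},\dots,c_{K_p}$ be the columns that meet the support of $z$, and put $t_i=z^Tc_{K_i}$. By Lemma \ref{centres} (i) and (iv),
\[
p\le2\ell k,\qquad\sum_i|t_i|\le2\ell\sqrt k,\qquad|t_i-(y,f_{K_i})|\le\epsilon\sqrt k .
\]
Lemma \ref{centres} (iii) now gives
\[
z^TCC^Tz=\sum_it_i^2\le\sum_i(y,f_{K_i})^2+2\epsilon\sqrt k\sum_i|t_i|\le\|y\|^2+6\ell^2k^2\epsilon+4\ell k\epsilon .
\]
Hence $z^T(A-CC^T)z\ge-\ell-10\ell^2k^2\epsilon$, as required.
\end{proof}

A symmetric integer matrix is called \emph{admissible} if its diagonal entries are at most $2$.

\begin{corollary}\label{fat}
There is an absolute constant $c_1$ with the following property. If $\lm(G,\sigma)\ge-4$ and the minimum valency $\delta$ is at least $c_1$, then
\[
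A+3I=CC^T+M,
\]
where $C$ is a $\{0,\pm1\}$-matrix, $M$ is admissible, and for all $k$ each principal submatrix of $M$ of order at most $k$ has smallest eigenvalue at least $\lm(G,\sigma)+3-c_1k^2/\delta$.
\end{corollary}

\begin{proof}
Let $D=12R(4)$ and $c_1=10240D$. Apply Proposition \ref{hoffman} with $\ell=-\lm(G,\sigma)\in[1,4]$ and $n=\lfloor\delta/D\rfloor\ge\delta/(2D)\ge32\ell^3$. By (i), $C$ has no zero row, so $M$ is admissible. The eigenvalue bound follows from (ii).
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{s4}

Put $\ell=-\lambda$, $k=m+1\le2\ell^2$ and $n=\lfloor20\ell^4k^2/\eta\rfloor+1$. As $R$ is bounded by a polynomial in $\ell$, we have $3\ell Rn\le d_\lambda$ for a suitable absolute constant $c'$. Let $g_1,\dots,g_r$ be the columns of the matrix $C$ of Proposition \ref{hoffman}, and let $N_i$ be induced on the support of $g_i$. Proposition \ref{hoffman} (i) gives (iv) and shows that every vertex is in some $N_i$.

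Note that $m\le\lfloor\ell\rfloor^2$ and $\lfloor\ell\rfloor\le k$. By Proposition \ref{hoffman} (ii), for every set $X$ of columns and every unit vector $z$ supported on at most $k$ vertices,
\begin{equation}\label{local}
z^T\Big(\sum_{i\in X}g_ig_i^T-A\Big)z<\ell+\eta=1+\sqrt m\le\lfloor\ell\rfloor+1 .
\end{equation}

(i) Apply \eqref{local} to all columns and a single vertex.

(ii) Switch so that $g_i=1$ on $N_i$. Suppose that a vertex of $N_i$ is not positively adjacent to $m$ others. On these $m+1$ vertices, $g_ig_i^T-A=J-A$ is entrywise at least $I+A(K_{1,m})$. So it has an eigenvalue at least $1+\sqrt m$, contrary to \eqref{local}.

(iii) Switch in the same way. If $N_i$ and $N_j$ share $2\lfloor\ell\rfloor-1$ vertices, then $g_j$ is constant on $\lfloor\ell\rfloor$ of them. There $g_ig_i^T+g_jg_j^T-A=2J-A$ has all row sums at least $\lfloor\ell\rfloor+1$, contrary to \eqref{local}. \qed

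\section{Admissible matrices}\label{s5}

We write $M_X$ for the principal submatrix of $M$ on $X$. \emph{Connectedness} and \emph{components} of $M$ refer to the graph of its non-zero off-diagonal entries.

\subsection{The thresholds $\sqrt2$ and $\tau$}

\begin{proposition}\label{golden}
Let $M$ be admissible.
\begin{enumerate}
\item If $\lm(M_X)>2-\sqrt2$ whenever $|X|\le3$, then $M-I$ is $1$-integrable.
\item If $\lm(M_X)>2-\tau$ whenever $|X|\le5$, then $M$ is $1$-integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M$ is connected. In both cases its diagonal entries are $1$ or $2$, and its other entries lie in $\{0,\pm1\}$. The matrix $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ has smallest eigenvalue $2-\tau$. So either $M=(1)$, and we are done, or $M-2I$ is the adjacency matrix of a connected signed graph $H$. The \emph{sign} of a cycle is the product of the signs of its edges. All triangles of $H$ are positive, since a negative triangle has eigenvalue $-2$.

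(i) There is no induced path on three vertices. So $H$ is a balanced clique, and $M-I=\kappa\kappa^T$.

(ii) Write $\vee$ for the join. The signed graph $H$ has no induced path on four vertices, no induced $K_{1,3}$ and no induced positive $4$-cycle, as these have smallest eigenvalues $-\tau$, $-\sqrt3$ and $-2$. Nor does it have an induced $F=(K_2\cup K_1)\vee K_2$. Indeed, such a subgraph could be switched to be all positive. The roots of $x^3-2x^2-5x+2$ would then be eigenvalues, and this polynomial is positive at $-\tau$.

A connected graph with at least two vertices and no induced path on four vertices has a disconnected complement \cite{Sei}. As $H$ has no induced $K_{1,3}$, its complement is therefore triangle-free. By the same fact, each component of the complement is a vertex or a complete bipartite graph. So the underlying graph of $H$ is the join of a clique $K_t$, $t\ge0$, and $j$ graphs of the form $K_a\cup K_b$ with $a,b\ge1$. Any two of these $j$ factors contain an induced $4$-cycle. No vertex is adjacent to all of this cycle, since its sign would then be a product of the signs of four triangles. Hence $j\le1$, or $j=2$ and $t=0$.

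We give integer vectors with Gram matrix $M$, up to switching. Let $e_1$, $e_2$ and $e_v$, $v\in V(H)$, be distinct standard unit vectors.

If $j=0$, take $e_1+e_v$ for all $v$.

If $j=1$, then $t\ge1$, and we may assume that all edges are positive. As $F$ is excluded, $t=1$ or $a=b=1$. If $t=1$, take $e_1+e_2$ on $K_t$, $e_1+e_v$ on $K_a$ and $e_2+e_v$ on $K_b$. If $a=b=1$, take $e_1\pm e_2$ on $K_a\cup K_b$ and $e_1+e_v$ on $K_t$.

If $j=2$, then, as $F$ is excluded, one factor consists of two vertices $u,w$. Let $K_a\cup K_b$ be the other, and switch so that all edges at $u$ are positive. Then both cliques are positive, and the edges from $w$ have one sign on $K_a$ and the opposite sign on $K_b$. Take $e_1+e_2$ for $u$, $\pm(e_1-e_2)$ for $w$, $e_1+e_v$ on $K_a$ and $e_2+e_v$ on $K_b$.
\end{proof}

\subsection{The thresholds $\rho$ and $\lambda^*$}

We need two known results. The first is part of the classification of graphs with spectral radius at most $\sqrt{2+\sqrt5}$.

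\begin{theorem}[\cite{CDG,BrN}]\label{radius}
No graph has spectral radius in $(2,\rho)$. For each $\mu<\lambda^*$, only finitely many connected graphs have spectral radius in $(2,\mu]$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{KYY}}]\label{ten}
If a symmetric integer matrix with diagonal entries in $\{1,2\}$ is not positive semidefinite, then neither is one of its principal submatrices of order at most $10$.
\end{theorem}

\begin{lemma}\label{small}
Let $M$ be admissible with $\lm(M)>-\frac1{50}$. Then its principal submatrices of order at most $3$ are positive semidefinite. In particular, a row with diagonal entry $0$ is zero. Moreover, if $u\ne v$ and $|M_{uv}|\ge2$, then $M_{uu}=M_{vv}=|M_{uv}|=2$, and rows $u$ and $v$ agree up to sign.
\end{lemma}

\begin{proof}
Such a submatrix has trace at most $6$, so its eigenvalues lie in $(-0.02,6.04)$. The product of the non-zero ones is a non-zero integer. As $0.02\cdot6.04^2<1$, none is negative. The rest follows from the Cauchy--Schwarz inequality and its case of equality.
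\end{proof}

A symmetric matrix is \emph{Lorentzian} if it is non-singular and has exactly one negative eigenvalue.

\begin{lemma}\label{minimal}
Let $M$ be symmetric and $T\subseteq X$, where $T$ is empty or $M_T$ is positive definite. If $M_{X\setminus\{v\}}$ is positive semidefinite for all $v\in X\setminus T$, but $M_X$ is not, then $M_X$ is Lorentzian.
\end{lemma}

\begin{proof}
By interlacing, $M_X$ has exactly one negative eigenvalue. Let $x^TM_Xx<0$ and $M_Xz=0$. If $z_v\neq0$ for some $v\notin T$, then $x-(x_v/z_v)z$ shows that $M_{X\setminus\{v\}}$ is not positive semidefinite. So $z$ is supported on $T$, and $z=0$.
\end{proof}

The next lemma is the key step, as it removes all signs. Its proof adapts the classical construction of simple roots by a height function. It is close in spirit to McMullen's work \cite{McM} on Coxeter groups, where $E_{10}$ is also extremal.

\begin{lemma}\label{reduction}
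Let $M$ be an admissible Lorentzian matrix of order $n$ with $\lm(M)>-\theta$.
\begin{enumerate}
\item Some non-negative symmetric integer matrix of order $n$ has spectral radius in $(2,2+\theta)$.
\item If $M$ is connected, all its diagonal entries are $2$, and $\theta\le\frac1{50}$, then some connected graph of order $n$ has spectral radius in $(2,2+\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\langle x,y\rangle=x^TMy$. Let $r_1,\dots,r_n$ be a basis of $\Z^n$. Its Gram matrix $M'$ is again Lorentzian. For $w\in\mathbb R^n$ and $h_i=\langle w,r_i\rangle$ we have $\langle w,w\rangle=h^TM'^{-1}h$. The smallest eigenvalue of $M'^{-1}$ is $1/\lm(M')$, and so
\begin{equation}\label{height}
-\lm(M')=\min\Big\{\sum_i\langle w,r_i\rangle^2\ \Big|\ \langle w,w\rangle=-1\Big\}.
\end{equation}
Fix $w$ with $\langle w,w\rangle=-1$ such that this sum is less than $\theta$ for the standard basis. After a small perturbation, $w$ is orthogonal to no non-zero vector of $\Z^n$.

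Let $\mathcal B$ be the set of bases of $\Z^n$ with $\langle r_i,r_i\rangle\le2$ for all $i$ and $\sum_ih_i^2<\theta$. It is non-empty. It is finite, because the form $\langle x,x\rangle+2\langle w,x\rangle^2$ is positive definite. By \eqref{height}, every basis in $\mathcal B$ has $-\theta<\lm(M')<0$.

(i) Choose a basis in $\mathcal B$ minimizing $\sum_ih_i^2$, with signs such that all $h_i>0$. Suppose that $\langle r_i,r_j\rangle\ge1$ for some $i\neq j$, say with $h_i\ge h_j$. Then $\langle r_i-r_j,r_i-r_j\rangle\le2$, and replacing $r_i$ by $r_i-r_j$ decreases the sum. This is impossible. Hence $2I-M'$ is non-negative, and its spectral radius is $2-\lm(M')\in(2,2+\theta)$.

(ii) Now $\langle x,x\rangle$ is even on $\Z^n$. By Lemma \ref{small} and non-singularity, the Gram matrix of each basis in $\mathcal B$ has diagonal entries $2$ and all other entries in $\{0,\pm1\}$. Repeat the argument, minimizing only over the bases with connected Gram matrix. We must check that the replacement preserves connectedness. Since $\langle r_i-r_j,r_j\rangle=-1$, any splitting of the new basis into two orthogonal parts keeps $r_i-r_j$ and $r_j$ together, and so gives a splitting of the old basis. Thus the minimizer yields the adjacency matrix $2I-M'$ of a connected graph.
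\end{proof}

\begin{proposition}\label{gap}
An admissible matrix that is not positive semidefinite has a connected principal submatrix of order at most $10$ with smallest eigenvalue at most $2-\rho$.
\end{proposition}

\begin{proof}
Let $M$ be a minimal principal submatrix that is not positive semidefinite. It is connected, and Lorentzian by Lemma \ref{minimal}. If its order is at least $3$, then its diagonal entries are positive, as it has no zero row. So its order is at most $10$, by Theorem \ref{ten}.

Suppose that $\lm(M)>2-\rho$. By Lemma \ref{reduction} (i), some non-negative symmetric integer matrix $P$ has spectral radius in $(2,\rho)$. Take disjoint sets $V_i$ of the same large even size. Put a $P_{ii}$-regular graph on $V_i$, and a $P_{ij}$-regular bipartite graph between $V_i$ and $V_j$. The resulting graph has the same spectral radius as $P$, contrary to Theorem \ref{radius}.
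\end{proof}

In particular, no signed graph has smallest eigenvalue in $(-\rho,-2)$. For unsigned graphs this is known from the computer search of Bussemaker and Neumaier \cite{BuN}. McKee and Smyth \cite{MS} found the corresponding gap for the spectral radius of symmetric integer matrices.

The following proposition comes from the computer-assisted work of Jiang and Polyanskii \cite[Section 3]{JP}. Lemma \ref{reduction} gives a short proof by hand.

\begin{proposition}\label{finite}
For $2<\mu<\lambda^*$ there is an integer $k_\mu$ such that every connected signed graph with smallest eigenvalue in $[-\mu,-2)$ has fewer than $k_\mu$ vertices.
\end{proposition}

\begin{proof}
Fix $\mu'\in(\mu,\lambda^*)$. By Theorem \ref{radius}, there is a $p$ such that no connected graph with at least $p$ vertices has spectral radius in $(2,\mu')$. Let $H$ be as in the statement, and put $M=A(H)+2I$. Let $F$ be a minimal set for which $M_F$ is not positive semidefinite, and let $v_0\in F$.

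We claim that, if $H$ is large enough, there is a set $T\ni v_0$ with $|T|\ge p$ such that $M_T$ is connected and positive definite. If some vertex has distance $p$ from $v_0$, take a shortest path to it. Otherwise put $D=9R(3)p$. Since $H$ is large, for some $j$ a vertex $v_j$ at distance $j$ from $v_0$ has valency at least $2^jD$. Choose $j$ minimal, and let $v_0,\dots,v_j$ be a shortest path. At least $D$ neighbours of $v_j$ lie outside the closed neighbourhoods of $v_0,\dots,v_{j-1}$. By Lemma \ref{cliques} with $\ell=3$, some $p$ of them form a balanced clique with $v_j$. Let $T$ consist of the path and these $p$ vertices. Up to switching, $M_T$ is the Gram matrix of the independent vectors $e_i+e_{i+1}$ $(0\le i\le j)$ and $e_{j+1}+e_{j+1+i}$ $(1\le i\le p)$. This proves the claim.

Take a minimal $X$ with $T\subseteq X\subseteq T\cup F$ such that $M_X$ is not positive semidefinite. A component of $M_X$ that avoids $T$ lies in $F\setminus\{v_0\}$, and so is positive semidefinite. By minimality, $M_X$ is therefore connected. It is Lorentzian by Lemma \ref{minimal}. Now Lemma \ref{reduction} (ii) with $\theta=\mu'-2$ contradicts the choice of $p$.
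\end{proof}

\section{Signed graphs with smallest eigenvalue greater than $-1-\lambda^*$}\label{s6}

We recall some standard facts; see \cite{CS,CS5}. An integral lattice generated by vectors of squared norm at most $2$ is a direct sum of lattices $\Z$, $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. It thus embeds in some $\Z^a\oplus E_8^b$. Since $\sqrt2E_8$ embeds in $\Z^8$, every positive semidefinite admissible matrix is $2$-integrable. Every positive definite integer matrix is $s$-integrable for some $s$. Sums and direct sums of $s$-integrable matrices are $s$-integrable, and $s$ may always be replaced by a multiple.

\medskip\noindent\textbf{Proof of Theorem \ref{main} (i)--(iii).}
Let $c=100c_1$, and write $\lambda=\lm(G,\sigma)\le-1$. Each of the three hypotheses implies that $\lambda>-4$ and $c/\delta<3$. So Corollary \ref{fat} gives $A+3I=CC^T+M$, where
\begin{equation}\label{bound}
\lm(M_X)\ge\lambda+3-c/\delta\qquad\text{whenever }|X|\le10 .
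\end{equation}

We first show that $(G,\sigma)$ is $1$-integrable if $\lambda\ge-2$. If $\lambda=-1$, then $A+I$ is the Gram matrix of unit vectors that are pairwise parallel or orthogonal, and this is clear. Let $-2\le\lambda<-1$. For $|X|\le3$, Corollary \ref{fat} gives $\lm(M_X)\ge1-9c_1/\delta>0.73>2-\sqrt2$. By Proposition \ref{golden} (i), $A+2I=CC^T+(M-I)$ is $1$-integrable. So in (ii) and (iii) we may assume that $\lambda<-2$.

(i) By \eqref{bound} and Proposition \ref{golden} (i), $A+2I=CC^T+(M-I)$ is positive semidefinite.

(ii) By \eqref{bound} and Proposition \ref{golden} (ii), $A+3I=CC^T+M$ is $1$-integrable, and $\lceil-\lambda\rceil=3$.

(iii) By \eqref{bound} and Proposition \ref{gap}, $M$ is positive semidefinite. Hence $\lambda\ge-3$, and $M$ is the Gram matrix of vectors in some $\Z^a\oplus E_8^b$. Appending the rows of $C$ to these vectors gives the required embedding. \qed

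\medskip\noindent\textbf{Proof of Theorem \ref{beyond}.}
We take $s$ even and $d$ large. By Theorem \ref{main} (iii), we may then assume that $\lambda\le\lm(G,\sigma)<-3$. Fix $\mu$ with $-1-\lambda<\mu<\lambda^*$, and put $k=2k_\mu+10$. For large $d$, Corollary \ref{fat} gives $A+3I=CC^T+M$ with $\lm(M_X)\ge2-\mu>-\frac1{50}$ whenever $|X|\le k$.

We claim that every component of $M$ of order at least $k$ is positive semidefinite. Otherwise, enlarging the submatrix given by Proposition \ref{gap}, we find a connected $M_X$ with $|X|=k$ that is not positive semidefinite. Call distinct $u,v\in X$ \emph{twins} if $|M_{uv}|\ge2$. By Lemma \ref{small}, twins have diagonal entries $2$, and their rows in $M_X$ agree up to sign. So their rows in $C$ each have a single non-zero entry, say $\gamma_u$ and $\gamma_v$. Then $M_{uv}=A_{uv}-(CC^T)_{uv}$ must equal $-2\gamma_u\gamma_v$. Three mutual twins would give, after switching, the matrix $4I-2J$ of order $3$, which has eigenvalue $-2$. Hence twins come in disjoint pairs.

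Delete one vertex from each pair. The remaining matrix $M'$ has order at least $k_\mu$, is connected, and is not positive semidefinite. It has the form $A'+2I-\Delta$, where $A'$ is the adjacency matrix of a signed graph and $\Delta$ is a diagonal $\{0,1\}$-matrix. Form $H$ from this signed graph by attaching two pendant vertices to each $u$ with $\Delta_{uu}=1$. For $t>0$, the Schur complement of the pendant vertices in $A(H)+tI$ is
\[
M'+(t-2)I+(1-2/t)\Delta .
\]
It is positive semidefinite for $t=\mu$, but not for $t=2$. This contradicts Proposition \ref{finite} and proves the claim.

For a positive semidefinite component $M_Y$, the matrix $M_Y+I$ is $2$-integrable. Any other component has order less than $k$ and entries of absolute value at most $2$, and $M_Y+I$ is positive definite. This leaves finitely many possibilities, depending only on $\lambda$. So one $s$ serves for all components, and $A+4I=CC^T+(M+I)$ is $s$-integrable. \qed

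\section{Graphs that are not $s$-integrable}\label{s7}

\subsection{Attaching cliques}

For a connected graph $H$ with at least one edge, let $H_n$ be obtained by joining each vertex $v$ to all vertices of a new clique $K^v$ of order $n$. This is the construction in Hoffman's limit theorem; see \cite{H77,GMST}. The graph $H_n$ is connected and has minimum valency $n$.

\begin{lemma}\label{corona}
Let $\theta=\lm(H)$.
\begin{enumerate}
\item $\lm(H_n)=\theta-1+|\theta|/n+O(n^{-2})$.
\item If $H$ is not $s$-integrable, then neither is $H_n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apart from $-1$, the eigenvalues of $H_n$ are those of the matrices $\left(\begin{smallmatrix}\theta'&\sqrt n\\\sqrt n&n-1\end{smallmatrix}\right)$, where $\theta'$ is an eigenvalue of $H$. So $x=\lm(H_n)$ is the smaller root of $(x-\theta)(x-n+1)=n$. It lies in $(\theta-1,\theta)$ and satisfies $x=\theta-1+\frac{-1-x}{n-1-x}$, which gives (i).

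(ii) Put $m=\lceil-\theta\rceil$ and $b=s(m+1)$. For large $n$ we have $\lceil-\lm(H_n)\rceil=m+1$. Suppose that integer vectors $y_z$ have Gram matrix $s(A(H_n)+(m+1)I)$. They are distinct and have squared norm $b$. Apply the sunflower lemma \cite{ER} to their supports, and then the pigeonhole principle to their entries on the kernel. For large $n$, this gives $b+1$ vertices $z$ in each $K^v$ with $y_z=p_v+q_z$, where the integer vectors $p_v$ and $q_z$ have pairwise disjoint supports.

Two of these vertices show that $(p_v,p_v)=s$. If $y$ has at most $b$ non-zero entries, then its support misses that of some $q_z$, so $(y,p_v)=(y,y_z)$ for some $z\in K^v$. It follows that $(y_v,p_v)=s$, and that $(y_u,p_v)=0$ for all $u\notin K^v\cup\{v\}$. Taking $y=p_w$ then gives $(p_w,p_v)=0$ for $w\ne v$. Hence the vectors $y_v-p_v$, $v\in V(H)$, have Gram matrix $s(A(H)+mI)$, and $H$ is $s$-integrable.
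\end{proof}

\noindent\textbf{Proof of the last assertion of Theorem \ref{main}.}
For the three statements, let $H$ be $K_{1,2}$, the wheel $K_1\vee C_5$ and $E_{10}$, respectively. Then $\theta$ is $-\sqrt2$, $-\tau$ and $-\rho$. For large $n$, Lemma \ref{corona} (i) gives $\lm(H_n)>\theta-1+1/n$. It also gives $\lm(H_n)<-2$ in the first case and $\lm(H_n)<-3$ in the third.

The wheel has eigenvalues $1\pm\sqrt6$, $\tau-1$ (twice) and $-\tau$ (twice), so $\det(A+2I)=3$. Its lattice is an irreducible root lattice of rank $6$ and determinant $3$, that is, $E_6$. This lattice embeds in no $\Z^a$ \cite{CS5}. By Lemma \ref{corona} (ii), $H_n$ is not $1$-integrable for large $n$. \qed

\subsection{Proof of Theorem \ref{negative}}

Part (ii) follows from (i) and Lemma \ref{corona}. For (i), we may assume that $\mu=-\lambda$ lies in $(2\sqrt2,3)$. The idea is that the rows of an integral representation have bounded support, so they cannot distinguish a graph of large girth from a bipartite one.

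\medskip\noindent\emph{The graph.} Choose a polynomial $p$, of degree at most $r$ with $r\ge2$, such that $|p(x)-\frac1{x+\mu}|\le\frac12$ on $[-2\sqrt2,3]$. Put
\[
\alpha=\frac1{3\cdot2^r},\qquad q=1-\frac\alpha{24},\qquad b=7s,
\]
and choose a positive integer $t$ with $72bq^t<\alpha$. Morgenstern \cite{Mor} constructed connected non-bipartite cubic Ramanujan graphs of arbitrarily large girth; their eigenvalues lie in $[-2\sqrt2,3]$. Let $X$ be one with girth greater than $\max\{2r+1,b^2t\}$, and let $n$ be its order. Let $U$ be a maximal set of vertices at pairwise distance greater than $r$, so that $|U|\ge\alpha n$. Let $H$ be obtained by attaching a pendant vertex to each vertex of $U$.

\medskip\noindent\emph{Its smallest eigenvalue.} The ball of radius $r$ in $X$ about $u\in U$ induces a tree $B$. By interlacing, its eigenvalues lie in $[-2\sqrt2,3]$. Apply Gaussian elimination to $A(B)+\mu I$, from the leaves towards $u$. As $\mu-2/\sqrt2\ge\sqrt2$, every pivot before the last is at least $\sqrt2$. The last is at least $\mu-3/\sqrt2\ge1/\sqrt2$. Therefore
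\[
p(A(X))_{uu}=p(A(B))_{uu}\le\big((A(B)+\mu I)^{-1}\big)_{uu}+\tfrac12\le\sqrt2+\tfrac12 .
\]
The submatrix of $p(A(X))$ on $U$ is diagonal. So the submatrix of $(A(X)+\mu I)^{-1}$ on $U$ has largest eigenvalue at most $\sqrt2+1<\mu$. Taking a Schur complement, we see that $A(H)+\mu I$ is positive definite. On the other hand, a ball of radius $2$ in $X$ has eigenvalue $-\sqrt5$. Hence $\lm(H)>\lambda$ and $\lceil-\lm(H)\rceil=3$.

\medskip\noindent\emph{Non-integrability.} Let $w_v=1$ on $X$ and $w_v=\frac13$ on the pendant vertices. Define $Q_{uv}=w_uw_v(-q)^{d(u,v)}$, where $d$ is the distance in $H$. Then
\begin{equation}\label{trace}
\operatorname{tr}\big(Q(A(H)+3I)\big)=3n+\frac{|U|}3-q\Big(3n+\frac{2|U|}3\Big)\le-\frac{|U|}3+4(1-q)n\le-\frac{\alpha n}6 .
\end{equation}

Suppose that $s(A(H)+3I)=N^TN$ for an integer matrix $N$, and let $y^T$ be a row of $N$. As $H$ has maximum valency $4$, we have $\|y\|^2\le b$, so the support of $y$ has at most $b$ vertices. Let $F$ consist of this support and one shortest path for each pair of its vertices at distance at most $t$. Then $F$ has at most $b^2t$ edges, so it is a forest.

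The matrix $\big((-q)^{d_F(u,v)}\big)$, with entry $0$ between different components, is positive semidefinite. To see this well-known fact, root each component. Put $z_v=e_v$ at a root, and $z_v=-qz_u+\sqrt{1-q^2}\,e_v$ if $v$ has parent $u$. The matrix is the Gram matrix of the $z_v$.

For $u,v$ in the support of $y$, either $d_F(u,v)=d(u,v)$ or both exceed $t$. Hence
\[
y^TQy\ge-2q^t\Big(\sum_u|y_u|\Big)^2\ge-2bq^t\|y\|^2 .
\]
Sum over the rows of $N$, using $\sum_y\|y\|^2=3s|V(H)|\le6sn$, and divide by $s$. This gives
\[
\operatorname{tr}\big(Q(A(H)+3I)\big)\ge-12bq^tn>-\frac{\alpha n}6,
\]
contrary to \eqref{trace}. So $H$ is not $s$-integrable. \qed

\end{document}
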